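\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{opq}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\re}{Re}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\nn}{\mathcal N}
\newcommand*{\mm}{\mathcal M}
\newcommand*{\E}{\mathrm e}
\newcommand*{\I}{\mathrm i}
\newcommand*{\is}[2]{\langle#1,#2\rangle}

\begin{document}
\title{Convergence of iterated spherical Aluthge transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fixed points of the spherical Aluthge transform are the spherically quasinormal tuples. It is proved that its iterates converge in norm to a normal tuple for every commuting tuple of compact operators. For commuting matrices of a fixed size the convergence is uniform on bounded sets, and the worst error after $n$ steps has the exact order $\sqrt{(\log n)/n}$. A noncommuting pair of $3\times3$ matrices with divergent iterates is exhibited.
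\end{abstract}
\maketitle

\section{Introduction}
Quasinormal operators go back to A. Brown \cite{Br}, and they can be singled out in two different ways. The first is algebraic. A closed densely defined operator $C$ is quasinormal exactly when $CC^*C=C^*CC$, and exactly when $C^{*n}C^n=(C^*C)^n$ for $n=2,3$ (cf.\ \cite{JJS}). For bounded $C$, any two exponents greater than $1$ will do (cf.\ \cite{Pi}). The second way is dynamical. Bounded quasinormal operators are the fixed points of the Aluthge transform \cite{Al}, and Jung, Ko and Pearcy conjectured in \cite{JKP} that its iterates always converge to one of them. This fails in general (cf.\ \cite{CJL}). It holds for matrices by a theorem of Antezana, Pujals and Stojanoff \cite{APS}; see \cite{AY} for the $2\times2$ case and \cite{Iz} for continuous analogues. Norm convergence for a single compact operator is asserted in the preprint \cite{Ba}, and the singular values of the iterates are studied in \cite{St}. A transform of tuples, whose fixed points are the spherically quasinormal tuples, was introduced by Curto and Yoon \cite{CY}. For commuting tuples, the norms of its iterates tend to the joint spectral radius (cf.\ \cite{BCLY,FY}, extending \cite{Ya}). We know of no general convergence theorem for the iterates themselves, even for pairs of matrices. One obstacle is that the Hilbert--Schmidt norm, which decreases along the iterates of one matrix, can increase for commuting tuples (cf.\ Example \ref{exHS}).

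We prove that the iterates of every commuting tuple of compact operators converge in norm to a normal tuple (cf.\ Theorem \ref{compact}). For commuting $d\times d$ matrices we obtain the estimate
\[
\|\Delta^n(T)-\Delta^\infty(T)\|\le C_d\,\|T\|\sqrt{\frac{\log n}{n}},\qquad n\ge2,
\]
where $\Delta^\infty(T)$ is the limit. The constant depends neither on the eigenvalues nor on the number of matrices (cf.\ Theorem \ref{rate}). In particular, $\Delta^\infty$ is continuous everywhere (cf.\ Corollary \ref{retr}). As far as we know, no such uniform bound was available even for one matrix. Example \ref{exsharp} shows that the order, including the logarithm, is exact. Example \ref{exnc} shows that the iterates of a noncommuting pair of $3\times3$ matrices can diverge. As in \cite{APS}, we follow the spectral idempotents along the orbit, but we use neither the stable manifold theorem nor any earlier theorem on convergence of the iterates. The main tools are a summable determinantal measure of nonnormality (cf.\ Proposition \ref{sum}) and a contraction estimate in which this measure is the only loss (cf.\ Lemma \ref{contr}). Two auxiliary facts are proved in the appendix, and two questions are left open (cf.\ Problems \ref{q1} and \ref{q2}).

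From now on all operators are bounded and act on a complex Hilbert space $\hh$. A tuple $T=(T_1,\dots,T_k)$ is regarded as an operator from $\hh$ to $\hh^k$, with operator norm $\|T\|$ and Hilbert--Schmidt norm $\|T\|_2$. For an operator $X$ on $\hh$ we put $XT=(XT_i)_i$, $TX=(T_iX)_i$ and $[X,T]=XT-TX$, so that $T^*XT=\sum_iT_i^*XT_i$. A point $\lambda\in\cbb^k$, with Euclidean norm $|\lambda|$, also stands for the tuple $(\lambda_iI)_i$. If $T=VP$ is the polar decomposition, where $P=|T|=(\sum_iT_i^*T_i)^{1/2}$, then the \emph{spherical Aluthge transform} of $T$ is
\[
\Delta(T)=P^{1/2}VP^{1/2}.
\]
For $k=1$ this is the Aluthge transform. The map $\Delta$ is homogeneous, respects orthogonal sums and does not increase the operator norm. We write $T^{(m)}=\Delta^m(T)$, $P_m=|T^{(m)}|$ and $G_m=P_{m-1}^{1/2}\cdots P_0^{1/2}$, with $G_0=I$. A commuting tuple of normal operators is called \emph{normal}.

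A commuting tuple on a $d$-dimensional space is upper triangular in a suitable orthonormal basis, with its joint eigenvalues $\lambda_1,\dots,\lambda_d\in\cbb^k$ on the diagonal in any prescribed order. The Hilbert--Schmidt norm of the strictly upper part is the departure from normality $\dep T=(\|T\|_2^2-\sum_j|\lambda_j|^2)^{1/2}$ (cf.\ \cite{He}). The \emph{Riesz idempotent} of a set of joint eigenvalues projects onto their generalized joint eigenspaces along the remaining ones. Joint eigenvalues of commuting matrices are preserved by $\Delta$, because $\sum_it_iT_i$ and $\sum_it_i\Delta(T)_i$ have the same characteristic polynomial for all $t\in\cbb^k$. We shall also use the standard relations
\begin{equation}\label{std}
\|A^{1/4}-B^{1/4}\|\le\|A-B\|^{1/4},\qquad \|p-q\|=\|(I-p)q\|,
\end{equation}
valid for positive operators $A,B$ and for orthogonal projections $p,q$ of the same finite rank.

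\section{The commutant}
Let $T=VP$ be a commuting tuple, and let $Q=V^*V$ be the orthogonal projection onto $\overline{\ran P}$. We first explain how operators commuting with $T$ travel along its orbit. In one variable, complete contractivity of this kind was found in \cite{FJKP}. Put
\begin{gather*}
\Phi(X)=V^*XV,\qquad \Omega(X)=2\int_0^\infty P^{1/2}\E^{-tP}X\E^{-tP}P^{1/2}\,dt,\\
\Lambda(X)=\tfrac12\,\Omega(X+\Phi(X)).
\end{gather*}
The integral converges weakly. These maps are completely positive and send $I$ to $Q$, so they are completely contractive and preserve adjoints. Since $\|P^{1/2}\E^{-tP}\|\to0$ as $t\to\infty$, integration of a derivative gives
\begin{equation}\label{lyap}
P\,\Omega(X)+\Omega(X)P=2P^{1/2}XP^{1/2}.
\end{equation}

\begin{lem}\label{hom}
If $Y$ commutes with $T$, then $\Lambda(Y)$ is the only operator $Y'$ such that $Y'P^{1/2}=P^{1/2}Y$ and $Y'=Y'Q$. Consequently, $\Lambda$ is multiplicative on the commutant of $T$, and $\Lambda(T_i)=\Delta(T)_i$.
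\end{lem}
\begin{proof}
We have $\Phi(Y)P=V^*YT=V^*TY=PY$. Hence
\[
\Lambda(Y)P^{1/2}=\int_0^\infty P^{1/2}\E^{-tP}(YP+PY)\E^{-tP}\,dt=P^{1/2}Y.
\]
Clearly $\Lambda(Y)=\Lambda(Y)Q$. The two identities determine $Y'$ on $\overline{\ran P}$ and on $\ker P$. The remaining assertions follow from this uniqueness.
\end{proof}

Thus $\Delta(T)$ is a commuting tuple and $\Lambda(Y)$ commutes with it. Repeating the construction, we obtain homomorphisms $Y\mapsto Y^{(m)}$ from the commutant of $T$ to that of $T^{(m)}$, with $Y^{(m)}G_m=G_mY$. Moreover,
\begin{equation}\label{mono}
\|Y^{(m)}\|\ \text{ and }\ \|Y^{(m)}-Y^{(m)*}\|\ \text{ are nonincreasing in } m.
\end{equation}
The first assertion of \eqref{mono} applies also to tuples $Y$ with entries in the commutant.

\begin{cor}\label{sim}
Let $T=xSx^{-1}$. Then there are operators $x_m,y_m$ of norm at most $\max\{\|x\|,\|x^{-1}\|\}$ such that $\|x_m-y_m^*\|\le\|x-(x^{-1})^*\|$ and
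\[
(xZx^{-1})^{(m)}=x_mZ^{(m)}y_m
\]
for every $Z$ commuting with $S$. Here the left side is formed with respect to $T$, and $Z^{(m)}$ with respect to $S$.
\end{cor}
\begin{proof}
The operator $Y=\left[\begin{smallmatrix}0&x\\x^{-1}&0\end{smallmatrix}\right]$ commutes with $T\oplus S$. The maps $\Phi$ and $\Omega$ of an orthogonal sum act blockwise, so $Y^{(m)}=\left[\begin{smallmatrix}0&x_m\\y_m&0\end{smallmatrix}\right]$. Now use \eqref{mono} and the identity $Y(0\oplus Z)Y=xZx^{-1}\oplus0$.
\end{proof}

Let $E$ be an idempotent commuting with $T$, and let $p$ be the orthogonal projection onto $\ran E$. With respect to $\ran E\oplus(\ran E)^\perp$ we have
\begin{equation}\label{block}
T=\begin{bmatrix}A&F\\0&B\end{bmatrix},\qquad E=\begin{bmatrix}I&X\\0&0\end{bmatrix},\qquad F=AX-XB.
\end{equation}
It follows that
\begin{equation}\label{block2}
T=x(A\oplus B)x^{-1},\quad\text{where } x=\begin{bmatrix}I&-X\\0&I\end{bmatrix}.
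\end{equation}
The selfadjoint operator $K=\I(E-E^*)$ satisfies $pKp=0$ and
\begin{equation}\label{K}
\|K\|=\|Kp\|=\|E-p\|=\|X\|.
\end{equation}

\begin{lem}\label{move}
Suppose that $\|T\|\le1$, that $E$ has finite rank, and that $\|Tv\|\ge\rho\|v\|$ for $v\in\ran E$, where $\rho>0$. Then $P^{1/2}$ maps $\ran E$ bijectively onto $\ran E^{(1)}$, and the orthogonal projection $p'$ onto $\ran E^{(1)}$ satisfies $\|p'-p\|\le\rho^{-1}\|K\|^{1/4}$.
\end{lem}
\begin{proof}
Lemma \ref{hom} gives $\ran E^{(1)}=P^{1/2}\ran E$. For $v\in\ran E$ we have $\|P^{1/2}v\|\ge\|Pv\|\ge\rho\|v\|$, which proves the first assertion. By \eqref{K}, $\|[p,T]\|\le2\|K\|$, so $\|[p,P^2]\|\le4\|K\|$. Put $J=2p-I$. Applying \eqref{std} to $JP^2J$ and $P^2$, we get $2\|[p,P^{1/2}]\|\le(8\|K\|)^{1/4}$. Hence $\|(I-p)P^{1/2}v\|\le\rho^{-1}\|K\|^{1/4}\|P^{1/2}v\|$ for $v\in\ran E$. The second relation in \eqref{std} finishes the proof.
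\end{proof}

\section{Determinants}
In this section we construct a substitute for the Hilbert--Schmidt norm. Let $B$ be a tuple of upper triangular $d\times d$ matrices with nonzero diagonal entries $\lambda_1,\dots,\lambda_d\in\cbb^k$. For a matrix $R$, let $R_{[j]}$ be its corner formed by the rows and columns with indices greater than $j$. For positive definite $R$ put
\[
a_j(R)=-\log\det R_{[j]}-\sum_{i>j}\log|\lambda_i|,\qquad 0\le j<d,
\]
and let $D(B)=\sum_{j=0}^{d-1}a_j(|B|^{-1})$. The modulus $|B|$ is invertible because $B$ is injective.

\begin{lem}\label{tri}
Let $B=VP$ be the polar decomposition and let $D=D(B)$. Then
\begin{enumerate}
\item[(i)] $a_j(P^{-1})\ge0$ for all $j$; in particular $\det P\ge\prod_i|\lambda_i|$,
\item[(ii)] $\|V-V^0\|_2\le4\sqrt D$ for some tuple $V^0$ of diagonal matrices,
\item[(iii)] $\dep B\le7\sqrt D\,\|B\|$.
\end{enumerate}
\end{lem}
\begin{proof}
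Write $P^2=L^*L$, where $L$ is upper triangular with positive diagonal. Then $U=LP^{-1}$ is unitary, $W=BL^{-1}$ is an isometry, and $V=WU$. The tuple $W$ is upper triangular with diagonal entries $\lambda_i/L_{ii}$, so $|\lambda_i|\le L_{ii}$. Since $L^{-1}$ is upper triangular, $(P^{-1})_{[j]}=(L^{-1})_{[j]}U_{[j]}$. Hence $u_j=\det U_{[j]}$ is positive and
\[
a_j(P^{-1})=\sum_{i>j}\log\frac{L_{ii}}{|\lambda_i|}-\log u_j.
\]
As $U_{[j]}$ is a contraction, all terms on the right are nonnegative. This proves (i).

Let $W^0,U^0,P^0$ be the diagonal parts of $W,U,P$. The inequality $1-s^2\le-2\log s$ gives
\[
\|W-W^0\|_2^2=\sum_i\big(1-|\lambda_i|^2/L_{ii}^2\big)\le2D.
\]
Cut $U$ after the $j$th row and column. Each of the two off-diagonal blocks has squared Hilbert--Schmidt norm $\sum(1-s^2)\le-2\log u_j$, where $s$ runs over the singular values of $U_{[j]}$. Summing over $j$, we get $\|U-U^0\|_2^2\le4D$. Since $W^0$ and $U^0$ are contractions, (ii) holds with $V^0=W^0U^0$.

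Finally, $P=U^{0*}L+(U-U^0)^*L$, and the first summand is upper triangular. So the strictly lower part of $P$ has Hilbert--Schmidt norm at most $2\sqrt D\|B\|$. As $P$ is selfadjoint, $\|P-P^0\|_2\le3\sqrt D\|B\|$. Therefore $\|B-V^0P^0\|_2\le7\sqrt D\|B\|$, which implies (iii).
\end{proof}

Now let $T$ be a commuting tuple on $\hh$ with $\|T\|\le1$. Let $E$ be an idempotent of finite rank $d$ which commutes with $T$, and suppose that the joint eigenvalues of $T$ on $\ran E$ satisfy
\[
0<r\le|\lambda_1|\le\dots\le|\lambda_d|.
\]
By Lemma \ref{move} and induction, $G_m$ is a similarity between the restrictions of $T$ to $\ran E$ and of $T^{(m)}$ to $\ran E^{(m)}$. Put $\nn_m=\ran E^{(m)*}$. Taking adjoints in Lemma \ref{hom}, we see that $\nn_{m+1}\subseteq\overline{\ran P_m}$ and $P_m^{1/2}\nn_{m+1}\subseteq\nn_m$. The dimensions agree, so $P_m^{1/2}$ maps $\nn_{m+1}$ bijectively onto $\nn_m$. Negative powers of $P_m$ will refer to its restriction to $\overline{\ran P_m}$.

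Choose an orthonormal basis $e_1,\dots,e_d$ of $\ran E$ in which $T$ is upper triangular with diagonal $\lambda_1,\dots,\lambda_d$. Define $w_{i,m}\in\nn_m$ by $G_m^*w_{i,m}=E^*e_i$. Then
\begin{equation}\label{bio}
\is{G_me_l}{w_{i,m}}=\delta_{il},\qquad w_{i,m+1}=P_m^{-1/2}w_{i,m}.
\end{equation}
The spaces $\operatorname{span}\{w_{i,m}\colon i>j\}$ are invariant under the adjoints of the entries of $T^{(m)}$. Equip $\nn_m$ with an orthonormal basis whose last $d-j$ vectors span this space for each $j$. In this basis the compression $B_m$ of $T^{(m)}$ to $\nn_m$ is upper triangular with diagonal $\lambda_1,\dots,\lambda_d$.

\begin{pro}\label{sum}
We have $\nn_m\subseteq\ran P_m$ and $\|P_m^{-1}w\|\le\||B_m|^{-1}w\|$ for $w\in\nn_m$. The compression $R_m$ of $P_m^{-1}$ to $\nn_m$ satisfies $R_m\le|B_m|^{-1}$, and for $n\ge1$,
\begin{equation}\label{sumD}
\sum_{m<n}D(B_m)\le\sum_{m<n}\sum_{j=0}^{d-1}a_j(R_m)\le2d^3\log\frac{3n\|E\|}{r}.
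\end{equation}
\end{pro}
\begin{proof}
Let $T^{(m)}=VP_m$ be the polar decomposition. For $w\in\nn_m$ put $\xi=B_m|B_m|^{-2}w\in\nn_m^k$. Then $w=B_m^*\xi=T^{(m)*}\xi=P_mV^*\xi$ and $\|\xi\|=\||B_m|^{-1}w\|$. This proves the first assertion. It yields $R_m^2\le|B_m|^{-2}$, hence $R_m\le|B_m|^{-1}$ and the first inequality in \eqref{sumD}.

Next we show that
\begin{equation}\label{growth}
\|G_ne_i\|^2\le(3n/r)^{2d}|\lambda_i|^n.
\end{equation}
Put $t=|\lambda_i|$, $h_m=G_m^*G_m$ and $\Psi(X)=T^*XT$. Since $G_m^*P_m^2G_m=\Psi(h_m)$ and $2P_m\le t+t^{-1}P_m^2$, we have $2h_{m+1}\le th_m+t^{-1}\Psi(h_m)$. The map $\Psi$ is positive and linear, so
\[
h_n\le2^{-n}\sum_{l=0}^n\binom nl t^{n-2l}\Psi^l(I).
\]
On $\operatorname{span}\{e_1,\dots,e_i\}$, the tuple $T$ is the sum of a diagonal tuple of norm $t$ and a strictly upper triangular tuple of norm at most $2$. A product containing $d$ strictly upper triangular factors vanishes. Hence, for $l\le n$,
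\[
\is{\Psi^l(I)e_i}{e_i}^{1/2}\le\sum_{s<d}\binom ls2^st^{l-s}\le t^l(1+2l/t)^d\le t^l(3n/r)^d.
\]
This gives \eqref{growth}.

Let $\Gamma_j(m)$ be the Gram determinant of the vectors $w_{i,m}$, $i>j$. By \eqref{bio}, $\Gamma_j(m+1)=\Gamma_j(m)\det(R_m)_{[j]}$. Hadamard's inequality gives $\Gamma_j(0)\le\|E\|^{2d}$. Biorthogonality, the Cauchy--Schwarz inequality in the exterior power and Hadamard's inequality give $1\le\Gamma_j(n)\prod_{i>j}\|G_ne_i\|^2$. Consequently,
\[
\sum_{m<n}a_j(R_m)=\log\frac{\Gamma_j(0)}{\Gamma_j(n)}-n\sum_{i>j}\log|\lambda_i|
\overset{\eqref{growth}}\le2d\log\|E\|+2d^2\log\frac{3n}r.
\]
It remains to sum over $j$.
\end{proof}

\section{Compact tuples}
Let $T$ be a commuting tuple of compact operators with $\|T\|\le1$. For each $r>0$ it has only finitely many joint eigenvalues of norm greater than $r$. Fix a joint eigenvalue $\lambda\ne0$. Choose a linear form $\ell$ on $\cbb^k$ which separates $\lambda$ from $0$ and from all other joint eigenvalues, and let $E=E_\lambda$ be the Riesz projection of $\ell(T)$ at $\ell(\lambda)$. It commutes with $T$, and its range is the finite-dimensional generalized joint eigenspace of $\lambda$. We have $E_\lambda E_\mu=0$ for $\lambda\ne\mu$.

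There is a constant $c$, independent of $m$, such that
\begin{equation}\label{below}
\|(I-E^{(m)})\xi\|\le c\,\|(T^{(m)}-\lambda)\xi\|,\qquad\xi\in\hh.
\end{equation}
Indeed, $I-E=Z(\ell(T)-\ell(\lambda))$ for some $Z$ commuting with $T$. Hence $I^{(m)}-E^{(m)}=Z^{(m)}(\ell(T^{(m)})-\ell(\lambda))$, where $\|Z^{(m)}\|\le\|Z\|$. Also $(I-I^{(m)})(T^{(m)}-\lambda)=-\lambda(I-I^{(m)})$ and $\|I^{(m)}\|\le1$. These relations imply \eqref{below}.

Let $p_m$ be the orthogonal projection onto $\ran E^{(m)}$, and put $K_m=\I(E^{(m)}-E^{(m)*})$. Two lemmas precede the convergence theorem.

\begin{lem}\label{A}
As $m\to\infty$, $\|K_m\|\to0$ and $\|(T^{(m)}-\lambda)E^{(m)}\|\to0$.
\end{lem}
\begin{proof}
By \eqref{mono}, it suffices to prove this along a subsequence. Apply Proposition \ref{sum} to $E$. The terms in \eqref{sumD} are nonnegative, so $\sum_ja_j(R_m)\to0$ along a subsequence, to which we restrict $m$. Lemma \ref{tri}(iii) gives $\|B_m-\lambda\|\to0$. Since $R_m\le|B_m|^{-1}$ and $\det R_m\to|\lambda|^{-d}$, we get $\|R_m-|\lambda|^{-1}\|\to0$. Thus, uniformly for unit vectors $w\in\nn_m$,
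\[
\big\|P_m^{-1}w-|\lambda|^{-1}w\big\|^2\le\big\||B_m|^{-1}w\big\|^2-2|\lambda|^{-1}\is{R_mw}{w}+|\lambda|^{-2}\to0.
\]
Applying $P_m$, we obtain $\|T^{(m)}w\|=\|P_mw\|\to|\lambda|$. The orthogonal projection of $T^{(m)}w$ onto $\nn_m^k$ is $B_mw=\lambda w+o(1)$. Therefore $(T^{(m)}-\lambda)q_m\to0$, where $q_m$ is the orthogonal projection onto $\nn_m$. By \eqref{below}, $(I-E^{(m)})q_m\to0$. Hence $(I-p_m)q_m\to0$, and $p_m-q_m\to0$ by \eqref{std}. Both assertions now follow from the identities $E^{(m)}-p_m=E^{(m)}(q_m-p_m)$ and $E^{(m)}=p_mE^{(m)}$.
\end{proof}

\begin{lem}\label{B}
The sequence $E^{(m)}$ converges in norm to an orthogonal projection.
\end{lem}
\begin{proof}
We show that $\|K_m\|$ decays geometrically. Drop the index $m$, write $T=VP$ for $T^{(m)}$, and mark objects of index $m+1$ with a prime. The symbol $o(1)$ refers to $m\to\infty$. By Lemma \ref{A}, both $Tp$ and $pT$ equal $\lambda p+o(1)$. Thus $P^2p=|\lambda|^2p+o(1)$, and with $\nu=\lambda/|\lambda|$,
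\[
Pp=|\lambda|p+o(1),\qquad P^{1/2}p=|\lambda|^{1/2}p+o(1),\qquad Vp=\nu p+o(1).
\]
Put $W=\sum_i\bar\nu_iV_i$, which is a contraction, and $\omega(t)=2\sqrt{t|\lambda|}/(t+|\lambda|)$. Then $\Phi(K)p=W^*Kp+o(1)\|K\|$. Multiplying \eqref{lyap} on the right by $p$, we get $\Omega(X)p=\omega(P)Xp+o(1)\|X\|$, uniformly in $X$. Since $K'=\Lambda(K)$,
\begin{equation}\label{Kp}
K'p=ZKp+o(1)\|K\|,\qquad\text{where } Z=\tfrac12\,\omega(P)(I+W^*).
\end{equation}

We claim that there is $\theta<1$ such that $\|Z(I-p)\|\le\theta$ for all large $m$. Otherwise, along a subsequence, there are unit vectors $\xi\perp\ran p$ with $\|Z\xi\|\to1$. As $0\le\omega\le1$, the parallelogram law gives $W^*\xi-\xi\to0$, and then $\|\omega(P)\xi\|\to1$. The first relation means that $\is{V\xi}{\nu\xi}\to1$, so $V\xi-\nu\xi\to0$. The second implies $(P-|\lambda|)\xi\to0$, because $\omega(t)=1$ only for $t=|\lambda|$. Hence $(T-\lambda)\xi\to0$. But $E\xi=(E-p)\xi\to0$, which contradicts \eqref{below}. The claim follows.

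For large $m$, Lemma \ref{move} applies with $\rho=|\lambda|/2$, and so $\|p'-p\|\le2|\lambda|^{-1}\|K\|^{1/4}$. Using \eqref{K}, \eqref{Kp} and $pKp=0$, we get
\[
\|K'\|=\|K'p'\|\le\|K'p\|+\|K\|\,\|p'-p\|\le(\theta+o(1))\|K\|.
\]
Thus $\|K_m\|$ decays geometrically and $\sum_m\|p_{m+1}-p_m\|<\infty$. Since $\|E^{(m)}-p_m\|=\|K_m\|$, the proof is complete.
\end{proof}

\begin{thm}\label{compact}
Let $T$ be a commuting tuple of compact operators. Then $\Delta^n(T)$ converges in norm to a normal tuple
\[
\Delta^\infty(T)=\sum_\lambda\lambda\,p_\lambda.
\]
Here $\lambda$ runs over the nonzero joint eigenvalues of $T$, the $p_\lambda$ are mutually orthogonal projections, and the rank of $p_\lambda$ is the algebraic multiplicity of $\lambda$.
\end{thm}
\begin{proof}
We may assume that $\|T\|\le1$. By Lemma \ref{B}, $p_\lambda=\lim_mE_\lambda^{(m)}$ exists, and these projections are mutually orthogonal and have the required ranks. Fix $r>0$. Put $E=\sum_{|\lambda|>r}E_\lambda$ and $Y=T(I-E)$. By Lemma \ref{A},
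\[
T^{(m)}-Y^{(m)}=T^{(m)}E^{(m)}\longrightarrow\sum_{|\lambda|>r}\lambda\,p_\lambda.
\]
It therefore suffices to show that $\limsup_m\|Y^{(m)}\|\le4\sqrt k\,r$.

Every nonzero eigenvalue of the compact operator $Y_i$ is a coordinate of a joint eigenvalue of $T$ on $\ker E$. So $Y_i$ has spectral radius at most $r$. The same holds for $Y_i^{(m)}$, its image under a contractive homomorphism. Fix $m$ with $\|E^{(m)}-E^{(m)*}\|\le1$, and apply \eqref{block2} to $T^{(m)}$ and $I-E^{(m)}$. Then $T^{(m)}=x(A\oplus B)x^{-1}$ and $Y^{(m)}=x(A\oplus0)x^{-1}$, where $\|x\|,\|x^{-1}\|\le2$. By Corollary \ref{sim}, $\|Y^{(m+l)}\|\le4\|A^{(l)}\|$ for all $l$.

We now use the spectral radius formula of \cite{BCLY,FY}: for a commuting tuple $A$, the limit of $\|\Delta^l(A)\|$ is the largest Euclidean norm of a point in the Taylor spectrum of $A$. This spectrum lies in the product of the spectra of the $A_i$. Hence the limit is at most $\sqrt k\,r$.
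\end{proof}

\section{More on matrices}
The proof of Lemma \ref{B} gives no control when eigenvalues approach each other or approach zero. To obtain a uniform estimate we group the eigenvalues into clusters. In this section $\dim\hh\le d$, the tuple $T$ is commuting, $\|T\|\le1$, and $C$ denotes positive constants which depend only on $d$. For $0<\gamma\le1$, a Riesz idempotent is called \emph{$\gamma$-separated} if its joint eigenvalues are at distance at least $\gamma$ from the remaining ones.

\begin{lem}\label{syl}
Let $E$ be a $\gamma$-separated Riesz idempotent of $T$. In the notation of \eqref{block} and \eqref{K},
\begin{enumerate}
\item[(i)] $\|X\|_2\le C\gamma^{-d}\|F\|_2$; in particular $\|E\|\le C\gamma^{-d}$,
\item[(ii)] $\|[K,T]\|_2^2\ge\big(\gamma^2/4-(\dep T)^2\big)\|K\|_2^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Make $A$ and $B$ upper triangular, with diagonal entries $\alpha_j$ and $\beta_l$. Write the map $X\mapsto AX-XB$ as $\mathcal S_0+\mathcal S_1$, where $(\mathcal S_0X)_{jl}=(\alpha_j-\beta_l)X_{jl}$. In the Hilbert--Schmidt norm, $\|\mathcal S_1\|\le\sqrt2\dep T\le C$, and $\mathcal S_0$ has a left inverse $\mathcal S_0^+$ which acts entrywise and has norm at most $1/\gamma$. The entry $(\mathcal S_1X)_{jl}$ depends only on entries $X_{j'l'}$ with $l'-j'<l-j$. Hence $(\mathcal S_0^+\mathcal S_1)^d=0$, and $X=\sum_{s<d}(-\mathcal S_0^+\mathcal S_1)^s\mathcal S_0^+F$. This proves (i).

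We also have $\|F\|_2\ge(\gamma-\sqrt2\dep T)\|X\|_2$, so that $\|F\|_2^2\ge(\gamma^2/2-2(\dep T)^2)\|X\|_2^2$. The upper right block of $[K,T]=-\I[E^*,T]$ is $-\I F$, and $\|K\|_2^2=2\|X\|_2^2$. This gives (ii).
\end{proof}

The map $\Lambda$ need not be contractive in the Hilbert--Schmidt norm. The next lemma shows that the loss is only of order $D(T)$. A loss of order $\sqrt{D(T)}$ would be too large for the use of \eqref{sumD}.

\begin{lem}\label{contr}
Let $T$ be upper triangular with nonzero diagonal entries, and let $K$ be any selfadjoint matrix. Then
\[
\|\Lambda(K)\|_2^2\le\big(1+200D(T)\big)\|K\|_2^2-\tfrac1{22}\|[K,T]\|_2^2.
\]
\end{lem}
\begin{proof}
Put $H=\Phi(K)$, $Z=(K+H)/2$, $s=\|[K,V]\|_2$ and $e=\|KV\|_2^2-\|VK\|_2^2$. Since $V$ is an isometry and $V^*(KV-VH)=0$,
\[
s^2=\|KV-VH\|_2^2+\|K-H\|_2^2,\qquad\|H\|_2^2=\|K\|_2^2+e-\|KV-VH\|_2^2.
\]
By the parallelogram law, $\|Z\|_2^2\le\|K\|_2^2+e/2-s^2/4$.

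Write $V=V^0+R$ with $V^0$ as in Lemma \ref{tri}(ii), and put $\rho=\|R\|_2$. The entries of $V^0$ are normal, so $\|KV^0\|_2=\|V^0K\|_2$. Expanding $e$, we get
\begin{align*}
e&\le2\re\is{[K^2,V^0]}{R}+\|K\|^2\rho^2\\
&\le4\|K\|\rho\,(s+2\|K\|\rho)+\|K\|^2\rho^2\le s^2/4+25\|K\|^2\rho^2.
\end{align*}
As $\rho^2\le16D(T)$, it follows that $\|Z\|_2^2\le(1+200D(T))\|K\|_2^2-s^2/8$.

In an eigenbasis of $P$, with eigenvalues $t_j\in(0,1]$, the map $\Omega$ multiplies the $(j,l)$ entry by $2\sqrt{t_jt_l}/(t_j+t_l)$. The square of this factor is at most $1-(t_j-t_l)^2/4$. Hence, with $u=\|[Z,P]\|_2$,
\[
\|\Lambda(K)\|_2^2=\|\Omega(Z)\|_2^2\le(1+200D(T))\|K\|_2^2-s^2/8-u^2/4.
\]
Finally, $[K,T]=[K,V]P+V[Z,P]+\frac12V[K-H,P]$ and $\|[K-H,P]\|_2\le\|K-H\|_2\le s$. Therefore $\|[K,T]\|_2^2\le(\frac32s+u)^2\le22(s^2/8+u^2/4)$.
\end{proof}

\begin{lem}\label{decay}
If all joint eigenvalues of $T$ have norm at least $r>0$, and $E$ is a $\gamma$-separated Riesz idempotent, then
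\[
\|E^{(n)}-E^{(n)*}\|_2^2\le C\gamma^{-2d}(3n/r)^{406d^3}\E^{-n\gamma^2/88},\qquad n\ge1.
\]
\end{lem}
\begin{proof}
Apply Proposition \ref{sum} to the idempotent $I$. Then $B_m=T^{(m)}$, and the numbers $D_m=D(T^{(m)})$ satisfy $\sum_{m<n}D_m\le2d^3\log(3n/r)$. The operator $E^{(m)}=G_mEG_m^{-1}$ is a $\gamma$-separated Riesz idempotent of $T^{(m)}$. By Lemmas \ref{contr}, \ref{syl}(ii) and \ref{tri}(iii), the operators $K_m=\I(E^{(m)}-E^{(m)*})$ satisfy
\[
\|K_{m+1}\|_2^2\le(1+203D_m-\gamma^2/88)\|K_m\|_2^2\le\E^{203D_m-\gamma^2/88}\|K_m\|_2^2.
\]
Multiply these inequalities and estimate $K_0$ by Lemma \ref{syl}(i).
\end{proof}

Very small eigenvalues are split off by the following lemma. Put $M=12^d(3d+10)$.

\begin{lem}\label{tiny}
Let $0<r\le1/2$, and suppose that no joint eigenvalue of $T$ has its norm in $(r^M,r]$. Then $T^{(d)}=x(A\oplus B)x^{-1}$, where $\|B\|\le1$, the joint eigenvalues of $B$ have norm greater than $r$, and
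\[
\|A\|+\|x-I\|+\|x^{-1}-I\|\le Cr^{10}.
\]
One of the summands may be absent.
\end{lem}
\begin{proof}
Triangularize $T$ so that the $j$ joint eigenvalues of norm at most $r^M$ come first. Replace these diagonal entries by $0$. The resulting tuple $\widetilde T$, which need not commute, satisfies $\|T-\widetilde T\|\le r^M$. By Proposition \ref{app}(ii), there is an orthogonal projection $q$ of rank $j$ with $q\widetilde T^{(d)}=\widetilde T^{(d)}q=0$. Put $S=T^{(d)}$ and $\eta=r^{3d+10}$. Using Proposition \ref{app}(i) $d$ times, we get $\|qS\|+\|Sq\|\le C\eta$.

Let $E$ be the Riesz idempotent of $S$ for the $j$ small eigenvalues, and use the notation of \eqref{block} for $S$. Since $E$ is $r/2$-separated, $\|E\|\le Cr^{-d}$. Lemma \ref{tri}(i), applied to the restriction of $S$ to $\ker E$, gives $\|Sv\|\ge r^d\|v\|$ for $v\in\ker E$. Hence, by \eqref{std},
\[
\|p-q\|\le\|(I-E)q\|\le r^{-d}\|(I-E)Sq\|\le Cr^{-2d}\eta.
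\]
Thus $\|pS\|\le Cr^{-2d}\eta$, and the same bound holds for $A$ and $F$. By Lemma \ref{syl}(i), $\|X\|\le Cr^{-3d}\eta=Cr^{10}$. Now apply \eqref{block2}.
\end{proof}

We can now prove the uniform estimate.

\begin{thm}\label{rate}
For every $d$ there is a constant $C_d$ such that, for every $k$ and every commuting $k$-tuple $T$ of $d\times d$ matrices,
\[
\|\Delta^n(T)-\Delta^\infty(T)\|\le C_d\,\|T\|\sqrt{\frac{\log n}{n}},\qquad n\ge2.
\]
\end{thm}
\begin{proof}
Assume that $\|T\|\le1$, and put $\widehat T=T^{(d)}$. It is enough to show that, for all $n$ greater than a number depending only on $d$,
\begin{equation}\label{dyad}
\|\widehat T^{(m)}-\widehat T^{(m')}\|\le C\sqrt{(\log n)/n},\qquad 2n\le m,m'\le4n.
\end{equation}
Indeed, we may then sum \eqref{dyad} over $n,2n,4n,\dots$. The finitely many remaining values of $n$ are covered by $\|T^{(n)}\|\le1$.

The $d+1$ intervals $(r^M,r]$, where $r=n^{-M^l}$ and $0\le l\le d$, are disjoint. One of them contains the norm of no joint eigenvalue. For this $r$ we have $\log(1/r)\le M^d\log n$, and Lemma \ref{tiny} gives
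\[
\widehat T=x(A\oplus B)x^{-1},\qquad\|A\|+\|x-I\|+\|x^{-1}-I\|\le Cn^{-10}.
\]
Put $\gamma=\kappa\sqrt{(\log n)/n}$, where $\kappa\ge1$ will depend only on $d$, and take $n$ so large that $n^{-1/2}\le\gamma\le1$. Join two joint eigenvalues of $B$ if their distance is less than $\gamma$. Each connected component $c$ has diameter at most $d\gamma$. Choose a point $\mu_c\in c$, and let $F_c$ be the Riesz idempotent of $B$ for $c$. It is $\gamma$-separated.

Since $\E^{-n\gamma^2/88}=n^{-\kappa^2/88}$, Lemma \ref{decay} and \eqref{mono} allow us to fix $\kappa$ so that
\[
\|F_c^{(m)}-F_c^{(m)*}\|\le n^{-10},\qquad m\ge n.
\]
By \eqref{sumD} and Lemma \ref{tri}(iii), $\dep B^{(m)}\le C\gamma$ for some $m$ with $n\le m<2n$. Restriction to an invariant subspace does not increase the departure from normality. Hence, for this $m$,
\[
\|(B^{(m)}-\mu_c)F_c^{(m)}\|\le C\gamma.
\]
By \eqref{mono}, this holds for all $m\ge2n$. Note also that $\sum_cF_c^{(m)}=I$ and $\|A^{(m)}\|\le Cn^{-10}$.

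Put $E_c=x(0\oplus F_c)x^{-1}$, and form $E_c^{(m)}$ with respect to $\widehat T$. Corollary \ref{sim} transfers the preceding estimates to $\widehat T$. Thus there is $C_1$, depending only on $d$, such that for $m\ge2n$,
\begin{gather}
\|E_c^{(m)}-E_c^{(m)*}\|\le Cn^{-10},\qquad\|(\widehat T^{(m)}-\mu_c)E_c^{(m)}\|\le C_1\gamma,\label{est1}\\
\Big\|\widehat T^{(m)}-\sum_c\mu_cE_c^{(m)}\Big\|\le C\gamma.\label{est2}
\end{gather}
The components with $|\mu_c|<(C_1+1)\gamma$ contribute at most $C\gamma$ to the sum in \eqref{est2}. For any other component, \eqref{est1} shows that $\widehat T^{(m)}$ is bounded below by $\gamma$ on $\ran E_c^{(m)}$. By Lemma \ref{move} and \eqref{K},
\[
\|E_c^{(m+1)}-E_c^{(m)}\|\le C\gamma^{-1}n^{-5/2}\le Cn^{-2}.
\]
So these idempotents move by at most $C/n$ between the times $2n$ and $4n$. Together with \eqref{est2}, this proves \eqref{dyad}.
\end{proof}

\begin{cor}\label{retr}
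The map $\Delta^\infty$ is a continuous retraction of the set of commuting $k$-tuples of $d\times d$ matrices onto the set of normal ones. It preserves joint eigenvalues with their multiplicities and commutes with unitary conjugation.
\end{cor}
\begin{proof}
By Proposition \ref{app}(i) and Theorem \ref{rate}, $\Delta^\infty$ is a locally uniform limit of continuous maps. Normal tuples are fixed by $\Delta$, and $\Delta$ commutes with unitary conjugation. The rest follows from Theorem \ref{compact}.
\end{proof}

The constants obtained above grow rapidly with $d$, mainly because of Lemma \ref{tiny}.

\begin{opq}\label{q1}
Can $C_d$ in Theorem \ref{rate} be bounded by a polynomial in $d$?
\end{opq}

\section{Examples}
We first show that the Hilbert--Schmidt norm cannot take the place of $D$.

\begin{exa}\label{exHS}
Let $\hh$ be the space of polynomials of degree at most $2$ in $8$ variables, with orthonormal basis $z^\alpha/\sqrt{\alpha!}$. Let $T_i$ act as $2^{-1/2}\partial_i$ on quadratic forms, as $2\partial_i$ on linear forms, and as $0$ on constants. The $T_i$ commute. On these three subspaces, of dimensions $36$, $8$ and $1$, the operator $|T|$ equals $1$, $2$ and $0$. Hence $\|T\|_2^2=36+32=68$, whereas $\|\Delta(T)\|_2^2=36\cdot2=72$.
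\end{exa}

The other two examples rest on a computation with real $2\times2$ matrices (compare \cite{AY}). Identify $\rbb^2$ with $\cbb$. Every real matrix is then a map $Aw=(c+\I b)w+z\bar w$ with $b,c\in\rbb$ and $z\in\cbb$. Suppose that $\det A=c^2+b^2-|z|^2=1$, and write $c+\I b=\rho\E^{\I\theta}$ with $\rho>0$. The polar decomposition of $A$ consists of the rotation $\E^{\I\theta}$ and the map $Pw=\rho w+\E^{-\I\theta}z\bar w$. Since $\det P=1$, we have $P^{1/2}\I P^{1/2}=\I$, and so $\Delta(A)=(\cos\theta)P+\I\sin\theta$. Thus $\Delta$ acts on the parameters by
\[
(c,\,b,\,z)\longmapsto(c,\ b/\rho,\ z\,\E^{-\I\theta}\cos\theta).
\]
Start with $b_0=1$ and $z_0=c=\cosh\gamma$, where $0\le\gamma\le1$, and call the resulting matrix $A_\gamma$. Its iterates have norm at most $4$, and their parameters satisfy
\begin{equation}\label{two}
\begin{gathered}
b_m^{-2}=1+c^2+\dots+c^{2m},\qquad|z_m|^2=\sinh^2\gamma+b_m^2,\\
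\arg z_{m+1}=\arg z_m-\theta_m,\qquad\theta_m=\arctan(b_m/c)\in(0,\pi/4].
\end{gathered}
\end{equation}

\begin{exa}\label{exsharp}
The order in Theorem \ref{rate} is exact for all $d\ge2$ and $k\ge1$. After adding zeros, it suffices to treat $d=2$ and $k=1$. Given a large $n$, put $\gamma=\sqrt{(\log n)/(2n)}$. Then $c^n\le\E^{n\gamma^2/2}=n^{1/4}$ and $c-1\le\gamma^2$. By \eqref{two}, $b_m\ge\gamma c^{-m-1}$, and so
\[
\sum_{m\ge n}\theta_m\ge\frac\pi4\sum_{m\ge n}\gamma c^{-m-2}\ge\frac{\pi}{4c\,\gamma\,n^{1/4}}.
\]
The right side tends to infinity with $n$. Hence there is $m>n$ such that $\theta_n+\dots+\theta_{m-1}\in[\pi/2,\pi]$. Consequently,
\[
\|A_\gamma^{(m)}-A_\gamma^{(n)}\|\ge|z_m-z_n|\ge\sinh\gamma\ge\gamma.
\]
Therefore one of the contractions $T=A_\gamma/4$ and $T=A_\gamma^{(m-n)}/4$ satisfies
\[
\|\Delta^n(T)-\Delta^\infty(T)\|\ge\frac18\sqrt{\frac{\log n}{2n}}.
\]
\end{exa}

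\begin{exa}\label{exnc}
Commutativity in Theorem \ref{compact} cannot be weakened to simultaneous triangularizability. Let
\[
T_1=\begin{bmatrix}2&-1&0\\1&0&0\\0&0&0\end{bmatrix},\qquad
T_2=\begin{bmatrix}0&0&1\\0&0&1\\0&0&0\end{bmatrix}.
\]
Then $T_1=A_0\oplus0$, and $T_2$ maps the third basis vector to the fixed vector $w_0=(1,1)$ of $A_0$. The pair is triangular in a basis beginning with $w_0$ and ending with the third basis vector, and $T_1T_2-T_2T_1=T_2$.

We have $|T|=|A_0|\oplus\|w_0\|$. By induction, $T^{(m)}$ has the same form as $T$, with $A_0^{(m)}$ in place of $A_0$ and with a real fixed vector $w_m$ of $A_0^{(m)}$ in place of $w_0$. These vectors are given by
\[
w_{m+1}=\|w_m\|^{-1/2}\,|A_0^{(m)}|^{1/2}w_m.
\]
By \eqref{two}, $b_m=|z_m|=(m+1)^{-1/2}$, so $A_0^{(m)}\to I$. Hence $\log\|w_{m+1}\|=\frac12\log\|w_m\|+o(1)$, and $\|w_m\|\to1$. In complex notation, the equation $A_0^{(m)}w_m=w_m$ reads $z_m/|z_m|=-\I w_m/\bar w_m$. Since $\theta_m\to0$ and $\sum_m\theta_m=\infty$, the left side does not converge. Thus $w_m$ does not converge, and neither does $\Delta^m(T)$.
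\end{exa}

In Example \ref{exnc} the divergence is caused by a rotation, which suggests the following question.

\begin{opq}\label{q2}
Let $T$ be an arbitrary tuple of matrices. Are there unitary matrices $U_n$ such that $U_n\Delta^n(T)U_n^*$ converges?
\end{opq}

\appendix
\section{Noncommuting tuples}
The proof of Lemma \ref{tiny} used two facts about tuples which need not commute. The regularization in the proof of (i) is modelled on \cite[Section 2]{DS}.

\begin{pro}\label{app}
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that $\|\Delta(S)-\Delta(T)\|\le C\|S-T\|^{1/12}$ for all $k$-tuples $S,T$ of norm at most $2$.
\item[(ii)] Suppose that $\dim\hh<\infty$ and that a tuple $T$ is strictly upper triangular on an invariant subspace $\mm$ of dimension $j$. Then, for every $m\ge j$, the tuple $T^{(m)}$ vanishes on a reducing subspace of dimension at least $j$.
\end{enumerate}
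\end{pro}
\begin{proof}
(i) We may assume that $\delta=\|S-T\|\in(0,1]$. For $0<\eta\le1$ put
\[
f_\eta(T)=(T^*T)^{1/4}\,T\,(T^*T+\eta)^{-1/4}.
\]
Since $0\le t^{1/2}-t(t^2+\eta)^{-1/4}\le\eta^{1/4}$ for $t\ge0$, we have $\|\Delta(T)-f_\eta(T)\|\le\sqrt2\,\eta^{1/4}$, and likewise for $S$. By \eqref{std} and the identity $X^{-1}-Y^{-1}=X^{-1}(Y-X)Y^{-1}$, we have $\|f_\eta(S)-f_\eta(T)\|\le C\eta^{-1/2}\delta^{1/4}$. Take $\eta=\delta^{1/3}$.

(ii) We use induction on $j$, the case $j=0$ being trivial. If $j\ge1$, then $\mm$ meets $\ker P$ nontrivially, where $P=|T|$. Put $l=\dim\ker P$. With respect to $\ker P\oplus\ran P$ we have $\Delta(T)=0\oplus T'$, and $\Delta(T)P^{1/2}=P^{1/2}T$. Hence $P^{1/2}\mm$ is an invariant subspace on which $T'$ is strictly upper triangular in a suitable basis. Its dimension $j'$ satisfies $j-l\le j'\le j-1$. By the induction hypothesis, $T^{(m)}=0\oplus T'^{(m-1)}$ vanishes on a reducing subspace of dimension at least $l+j'\ge j$.
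\end{proof}

\end{document}
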